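\documentclass[12pt]{amsart}

\usepackage{amsmath, amssymb, amsthm, mathrsfs, hyperref}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}
\setlist[enumerate,1]{label=\textup{(\roman*)}}

\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\lb}{\overline{\lambda}}
\newcommand{\sbar}{\overline{s}}

\title{A short construction of the contraction of a mesa curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

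\begin{abstract}
Let $C \to S$ be a family of log curves carrying a mesa $\lb$. Bozlee's contraction theorem collapses the support of $\lb$ to singularities of the same genus, flatly over $S$ and compatibly with base change. We give a short proof. The contracted curve is characterized in advance as a ringed space, and its properties are deduced from the vanishing of two cohomology groups.

The theorem needs a hypothesis that its original statement omits and its original proof uses. We show that this hypothesis is necessary for any contraction to exist, that it holds for all steep mesas, and that it implies the full conclusion.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This paper gives a short proof of the contraction theorem for families of log curves due to Bozlee \cite[Theorem 1.1]{bozlee}. We begin with the terminology of that theorem.

By a \emph{family of curves} over a scheme $S$ we mean a flat and proper algebraic space over $S$ whose geometric fibers are connected, reduced, and of dimension one. Let $C$ be such a family and let $E \subseteq C$ be a closed subscheme whose geometric fibers are unions of irreducible components. A \emph{contraction of $E$} is an $S$-morphism $\tau : C \to \ol{C}$ to a second family of curves which maps $C - E$ isomorphically onto $\ol{C} - \tau(E)$ and has the following properties over each geometric point of $S$:
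\begin{enumerate}
  \item $\tau$ is surjective and its fibers are connected;
  \item a connected component of $E$ that has arithmetic genus $g$ and meets the rest of $C$ in $m$ points is sent to a singular point of genus $g$ with $m$ branches.
\end{enumerate}
For a point with $m$ branches, having genus $g$ means having $\delta$-invariant $g + m - 1$.

\medskip

Contractions that commute with base change give morphisms between moduli spaces of curves. In \cite{hassett_hyeon}, \cite{rsw}, and \cite{luca_francesca} they are obtained as the $\mathrm{Proj}$ of a ring of sections on a smoothing family. Bozlee's construction works directly over any base and in any genus. Its input is a \emph{mesa curve}: a log curve together with a piecewise linear function $\lb$ of a certain shape, whose support is the locus $E$ to be collapsed (Section \ref{sec:mesa}). It is applied in \cite{bkn} to classify Gorenstein compactifications of $\mathcal{M}_{1,n}$. Later constructions of contractions concern genus one curves over artinian bases \cite{neff}, hyperelliptic curves \cite{bb}, and one-parameter degenerations of differentials \cite{chen_chen}. We know of no second proof of the theorem for mesa curves.

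One correction to the statement is needed. Call a mesa curve \emph{anchored} if, \'etale locally on $S$, there are finitely many sections of the smooth locus of $C - E$ that together meet every irreducible component of every geometric fiber of $C - E$. Informally, no component outside $E$ degenerates into $E$. The construction in \cite{bozlee} starts from such sections, and \cite[Lemma 4.4(iv)]{bozlee} asserts that they always exist. They do not: Example \ref{ex:counterexample} is a mesa curve that admits no contraction at all. We therefore prove the following statement, which gives the full conclusion of \cite[Theorem 1.1]{bozlee} for every mesa curve for which that conclusion is true.

\begin{theorem} \label{thm:main}
Let $(\pi : C \to S, \lb)$ be a mesa curve over an fs log scheme, with support $E$. A contraction of $E$ exists if and only if the mesa curve is anchored. In that case there is a canonical contraction $\tau : C \to \ol{C}$, and it has the following properties.
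\begin{enumerate}
  \item In each geometric fiber, the support of a steep summand of $\lb$ of genus one is sent to an elliptic Gorenstein singularity.
  \item For every morphism of schemes $T \to S$ there is a unique $T$-isomorphism $\ol{C \times_S T} \cong \ol{C} \times_S T$ commuting with the maps from $C \times_S T$.
\end{enumerate}
\end{theorem}

A mesa curve is automatically anchored if $S$ has a single point, or if all its mesas are steep, or more generally if $\lb$ descends along some edge at every component of $E$ (Proposition \ref{prop:criterion}).

Our method is to write down the answer first. The function $\lb$ gives a line bundle $L = \OO_C(-\lb)$ and a map $\lambda : L \to \OO_C$ vanishing exactly on $E$. \'Etale locally on $S$, the space $\ol{C}$ will be the evident topological quotient of $C$, and
\begin{equation} \label{eq:formula}
  \OO_{\ol{C}} \; = \; \OO_S + \lambda(\tau_* L) \; \subseteq \; \tau_* \OO_C .
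\end{equation}
This description involves no choices, so local solutions glue by themselves. To find one, we take a section $\sigma$ through the top of the mesa and a large divisor $\Sigma$ away from $E$, and observe that on fibers
\[
  H^0(L(-\sigma)) = 0 \qquad \text{and} \qquad H^1(L(\Sigma)) = 0 .
\]
The first vanishing is a minimum principle on the dual graph. Together, the two identify the ring of functions on $\ol{C} - \Sigma$, as a module over the base, with $\Gamma(C - \Sigma, L)$. Flatness and base change follow at once. A single function with a pole along $\Sigma$ gives properness, and Riemann--Roch and the residue theorem identify the singularities.

The curve we obtain is the one constructed by Bozlee, and several ingredients are his: building the ring from constants and sections of $L$, removing a divisor $\Sigma$, splitting off a summand by a section through the top, and the formula \eqref{eq:local_ring} for the singularities. He defines the ring by a presentation, and proves only at the end that it embeds in the functions on $C$. Starting from \eqref{eq:formula} and the vanishing of $H^0(L(-\sigma))$ lets us do without the Noetherian reduction, the inductive analysis of Mittag-Leffler problems, the comparison of different choices of $\Sigma$, the separatedness and completion arguments, and the uniform sets of charts (\cite[Sections 4.2, 4.3, 4.5, 4.7, and 5]{bozlee}). No result of \cite{bozlee} is used.

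Specifying a singular curve by a subsheaf of functions is classical \cite[Chapter IV]{serre}, and Neff \cite{neff} does so for genus one contractions by means of residues. We also borrow Castelnuovo's pencil trick, the conductor argument familiar from pinching \cite{ferrand}, and the comparison with the dualizing sheaf that underlies the genus one contractions of \cite{smyth} and \cite{rsw}.

\subsection{Future directions}

Our argument depends on the acyclicity of $L$ on $E$. The Gorenstein contractions of higher genus considered in \cite{bb} and \cite{chen_chen} lie outside this setting. It would be interesting to find a formula like \eqref{eq:formula} for them over an arbitrary base.

\section{Preliminaries on Logarithmic Geometry}

\subsection{Line bundles from the log structure}

We refer to \cite{ogus} for log structures. Let $X$ be an fs log algebraic space with characteristic sheaf $\ol{M}_X$. The lifts to $M_X$ of a section $\alpha \in \Gamma(X, \ol{M}_X)$ form an $\OO_X^*$-torsor mapping equivariantly to $\OO_X$. This gives a line bundle $\OO_X(-\alpha)$ with a \emph{cosection} $\OO_X(-\alpha) \to \OO_X$. The zero scheme $|\alpha|$ of the cosection is the \emph{support} of $\alpha$; its points are those at which $\alpha \neq 0$. The construction commutes with pullback and takes sums to tensor products. In particular the cosection of $\alpha + \beta$ factors as
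\begin{equation} \label{eq:factor}
  \OO_X(-\alpha - \beta) \longrightarrow \OO_X(-\alpha) \longrightarrow \OO_X,
\end{equation}
where the first map has zero scheme $|\beta|$.

\subsection{Log curves}

A \emph{log curve} over an fs log scheme $S$ is a proper, integral, log smooth morphism $\pi : C \to S$ of fs log algebraic spaces whose geometric fibers are reduced connected curves. By \cite{fkato}, it is a finitely presented flat family of pointed nodal curves. Each node $q$ of a geometric fiber $C_{\sbar}$ has a \emph{length} $\delta_q \in \ol{M}_{S,\sbar}$, which is nonzero, and the cosection of $\delta_q$ is the parameter smoothing $q$.

Suppose that $S$ is the spectrum of an algebraically closed field, and order $\ol{M}_S$ by declaring $a \leq a + b$. Sections $\alpha$ of $\ol{M}_C$ are then the same as piecewise linear functions on the dual graph \cite[Remark 7.3]{ccuw}. Such a function has a value $\alpha(v) \in \ol{M}_S$ at each component $v$ and a slope in $\N$ at each marked point. Across a node $q$ from $v$ to $w$, the difference $\alpha(w) - \alpha(v)$ is an integer multiple of $\delta_q$, and this integer is the outgoing slope from $v$. If $\nu : \tilde{v} \to C$ is the normalization of $v$, then
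\begin{equation} \label{eq:slopes}
  \nu^* \OO_C(-\alpha) \cong \OO_{\tilde{v}}\Big( -\sum\nolimits_p n_p \, p \Big),
\end{equation}
where $p$ runs over the points above nodes and markings and $n_p$ is the outgoing slope \cite[Proposition 2.4.1]{rsw}. If $\alpha(v) \neq 0$, the cosection vanishes identically on $v$. If $\alpha(v) = 0$, it vanishes on $\tilde v$ to order $n_p$ at each $p$, and nowhere else.

\subsection{Families of curves}

Fix a geometric point $\sbar$ of a scheme $S$. To \emph{shrink} $S$ is to replace it by an affine \'etale neighborhood of $\sbar$. If $X \to S$ is proper, a closed subset of $X$ that misses $X_{\sbar}$ becomes empty after shrinking. We use three standard facts, none of which requires $S$ to be Noetherian.

\begin{enumerate}[label=(F\arabic*)]
  \item \label{F:sections} After shrinking, a log curve is a projective scheme \cite[Tag 0E6F]{stacks} and has a section through the smooth locus of each component of its fiber over $\sbar$. In any family of curves, sections of the smooth locus that meet all components over $\sbar$ will, after shrinking, meet all components of all geometric fibers. Indeed, their sum is ample over $\sbar$, and ampleness is an open condition \cite[Tag 0D3D]{stacks}.

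  \item \label{F:cohomology} Let $X \to \Spec A$ be a proper, flat, finitely presented morphism of schemes with fibers of dimension one, and let $\mathscr{F}$ be a line bundle on $X$. Then $R\Gamma(X, \mathscr{F})$ is computed, compatibly with base change, by a map $K^0 \to K^1$ of finite projective $A$-modules \cite[Tag 0B91]{stacks}. Hence each of the conditions $H^0(X_s, \mathscr{F}) = 0$ and $H^1(X_s, \mathscr{F}) = 0$ is open in $s$. If the first holds for all $s$, then $H^0(X, \mathscr{F}) = 0$. If the second holds for all $s$, then $H^1(X, \mathscr{F}) = 0$, and $H^0(X, \mathscr{F})$ is finite projective and commutes with base change.

  \item \label{F:pbc} If $f : X \to S$ is a proper morphism of schemes and $\mathscr{G}$ is an \'etale sheaf of sets on $X$, then $(f_*\mathscr{G})_{\sbar} = \Gamma(X_{\sbar}, \mathscr{G})$ \cite[Expos\'e XII, Th\'eor\`eme 5.1(i)]{sga4}.
\end{enumerate}

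\section{Mesa curves} \label{sec:mesa}

We recall \cite[Definitions 3.2 and 3.3]{bozlee}. Throughout, $\lb$ is a section of $\ol{M}_C$, and we write $E = |\lb|$, $L = \OO_C(-\lb)$, and $\lambda : L \to \OO_C$ for the cosection.

Let $C$ be a log curve over an algebraically closed field $k$. The \emph{core} of a connected subcurve $E$ of positive genus is its smallest connected subcurve $F$ of the same genus. Thus $E$ is obtained from $F$ by attaching trees of smooth rational curves, each at one point. An \emph{exit path} is a path in the dual graph, without repeated vertices, that starts in $F$, does not visit $F$ again, and stops at its first vertex outside $E$.

\begin{definition}
A section $\lb$ with slope zero at the marked points is a \emph{simple mesa} if it is zero, or if
\begin{enumerate}
  \item $E$ is connected of positive genus, and $\lb$ is constant on its core $F$;
  \item every component of $E$ lies on an exit path, and all slopes along exit paths are $0$ or $-1$;
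  \item $L$ has non-negative degree on the rational components of $E$;
  \item (acyclicity) $H^1(E, L|_E) = 0$.
\end{enumerate}
It is \emph{steep} if all slopes along exit paths are $-1$.

A \emph{mesa curve} is a log curve $C \to S$ with a section $\lb$ whose restriction to each geometric fiber is a sum of simple mesas with disjoint supports.
\end{definition}

Let $\lb$ be a nonzero simple mesa, with value $\rho$ on $F$. By (ii), every edge that is not in $F$ and has an end in $E$ lies on an exit path. So all slopes are $0$ or $\pm 1$, and we call a node \emph{level}, \emph{ascending}, or \emph{descending} as seen from a given branch. Moreover, every component of $C$ is joined to every component of $F$ by a path along which $\lb$ weakly increases. The nodes where $E$ meets the rest of $C$ descend from $E$, so $E$ is a reduced subcurve.

It follows that $\rho - \lb$ is a section of $\ol{M}_C$. After trivializing $\OO_S(-\rho)$, the first map of \eqref{eq:factor} for $\rho = \lb + (\rho - \lb)$ becomes a section $e \in H^0(C, L)$. It vanishes identically off $E$. On $F$ it has simple zeros at the descending nodes and no other zeros.

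\begin{lemma}[Minimum principle] \label{lem:minimum}
Let $C$ be a log curve over an algebraically closed field $k$.
\begin{enumerate}
  \item If $\lb$ is a nonzero simple mesa and $\sigma \in F$ is a smooth point of $C$, then $H^0(C, L(-\sigma)) = 0$ and $H^0(C, L) = ke$.
  \item If $\lb$ is a sum of $r$ nonzero simple mesas with disjoint supports, then $h^0(C, L) \geq r$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $f$ be a nonzero section of $L$. Among the components on which $f$ is not identically zero, choose $v$ with $\lb(v)$ minimal. Then $f$ vanishes at the descending nodes of $v$. By \eqref{eq:slopes}, it therefore gives a nonzero section of $\OO_{\tilde{v}}(-D)$, where $D$ is the sum of the ascending nodes. Hence $v$ has no ascending nodes, and $f$ vanishes on $v$ only at the descending nodes. In particular, any neighbor of $v$ across a level node is an equally good choice of $v$. Following a weakly increasing path from $v$ to the component containing $\sigma$, we find that $f(\sigma) \neq 0$. This proves (i).

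For (ii), the section $e_i$ belonging to the $i$th summand $\lb_i$ vanishes off $|\lb_i|$, and $L = \OO_C(-\lb_i)$ near $|\lb_i|$. Extending by zero gives $r$ nonzero sections of $L$ with disjoint supports.
\end{proof}

\section{Construction of the contraction map}

\subsection{Intuition and strategy}

Near the image of $E$, a function on the contracted curve should be a constant plus a function divisible by $\lambda$. We take this as a definition.

\begin{definition} \label{def:quotient}
Let $W$ be an open subscheme of a mesa curve over $S$. A morphism of $S$-schemes $\tau : W \to X$ is a \emph{$\lambda$-quotient} if
\begin{enumerate}
  \item $\tau$ is closed and surjective, and its fibers, as sets, are the points of $W - E$ and the connected components of the fibers of $E \cap W \to S$;
  \item $\OO_X \to \tau_*\OO_W$ is injective, and its image is the subsheaf $\OO_S + \lambda(\tau_*L)$ of sections that are locally the sum of a function from $S$ and a section in the image of $\tau_*L$.
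\end{enumerate}
\end{definition}

Condition (i) determines the topological space of $X$, and (ii) determines its structure sheaf. So \emph{any two $\lambda$-quotients of $W$ differ by a unique isomorphism}. Being a $\lambda$-quotient is local on $X$.

We will construct $\lambda$-quotients from the following data, adapted from the standard situation of \cite{bozlee}.

\bigskip
\noindent\textbf{Standard Situation:}
\begin{enumerate}[label=(S\arabic*)]
  \item \label{S:base} $(C, \lb)$ is a mesa curve over $S = \Spec A$, and $C$ is a scheme.
  \item \label{S:e} $e \in \Gamma(C, L)$ is a section with $\lambda(e) = t \in A$, and $\sigma$ is a section of the smooth locus of $C \to S$ along which $e$ generates $L$.
  \item \label{S:Sigma} $\Sigma$ is a relative effective Cartier divisor, disjoint from $E$ and $\sigma$, with $\OO_C(\Sigma)|_\Sigma$ trivial. It meets each component of each geometric fiber that is not contained in $E$.
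  \item \label{S:vanishing} $H^0(C_s, L(-\sigma)) = 0$ and $H^1(C_s, L(\Sigma)) = 0$ for all $s \in S$.
\end{enumerate}
\bigskip

These conditions are preserved by any base change $A \to A'$. Put
\[
  U = C - \Sigma, \qquad N = \Gamma(U, L), \qquad J = \lambda(N), \qquad B = A + J \subseteq \Gamma(U, \OO_C).
\]
Since $J$ is an ideal of $\Gamma(U, \OO_C)$, the submodule $B$ is an $A$-subalgebra. We obtain a morphism $\tau : U \to \ol{U} = \Spec B$. There are four things to check.
\begin{enumerate}[label=(\alph*)]
  \item \label{check:flat} $B$ is flat over $A$ and commutes with base change (Proposition \ref{prop:flat}).
  \item \label{check:proper} $\ol{U}$ is of finite type over $S$ and $\tau$ is proper (Proposition \ref{prop:proper}).
  \item \label{check:quotient} $\tau$ is a $\lambda$-quotient and an isomorphism away from $E$ (Proposition \ref{prop:quotient}).
  \item \label{check:sing} Over a geometric point, a $\lambda$-quotient has the required singularities (Proposition \ref{prop:singularity}).
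\end{enumerate}
We first explain why they suffice.

\subsection{Reduction to the standard situation}

\begin{lemma} \label{lem:reduction}
Let $(C, \lb)$ be an anchored mesa curve and $\sbar$ a geometric point of $S$. After shrinking $S$, we can write $\lb = \lb_1 + \cdots + \lb_r$ so that the supports $E_i = |\lb_i|$ are disjoint and each $(C, \lb_i)$ carries the data of the standard situation.
\end{lemma}

\begin{proof}
We shrink $S$ freely, so by \ref{F:sections} we may assume that $C$ is a scheme. Over $\sbar$, let $\lb_1, \ldots, \lb_r$ be the nonzero simple summands of $\lb$, let $\rho_i$ be the value of $\lb_i$ on its core, and let $\mu_i = \rho_i - \lb_i$. Extend $\rho_i$ to a section of $\ol{M}_S$. By \ref{F:pbc}, we may extend $\lb_i$ and $\mu_i$ to sections of $\ol{M}_C$ satisfying
\[
  \lb = \lb_1 + \cdots + \lb_r, \qquad \pi^*\rho_i = \lb_i + \mu_i .
\]
The closed sets $E_i$ are disjoint over $\sbar$, so we may assume that they are disjoint. On any geometric fiber, $\lb_i$ is then the sum of some of the simple summands of $\lb$. Thus $(C, \lb_i)$ is a mesa curve.

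Fix $i$, let $L_i = \OO_C(-\lb_i)$, and trivialize $\OO_S(-\rho_i)$. The factorization \eqref{eq:factor} gives a section $e$ of $L_i$ whose image in $\OO_C$ comes from $A$. Choose a section $\sigma$ through a smooth point of the core of $E_{i,\sbar}$. Then $e$ generates $L_i$ at $\sigma(\sbar)$, and $H^0(C_{\sbar}, L_i(-\sigma)) = 0$ by Lemma \ref{lem:minimum}.

By \ref{F:sections}, there are sections of the smooth locus meeting all components of all geometric fibers. We may assume that those passing through $E_{i,\sbar}$ miss every $E_j$ with $j \neq i$, and that the others miss $E_i$. Let $\Sigma_0$ be the sum of these others and of sections anchoring $(C, \lb)$. It misses $E_i$ and meets every geometric fiber component not contained in $E_i$.

Let $Z$ be the closure of $C_{\sbar} - E_i$. On $C_{\sbar}$ there is an exact sequence
\[
  0 \to L_i(n\Sigma_0)|_Z(-Z \cap E_i) \to L_i(n\Sigma_0) \to L_i|_{E_{i,\sbar}} \to 0.
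\]
The last term has no $H^1$ by acyclicity. The first has none for large $n$, because $\Sigma_0$ is ample on $Z$. Take $\Sigma = n\Sigma_0$ for such an $n$. It is finite over $S$, so $\OO_C(\Sigma)|_\Sigma$ is trivial after shrinking. The remaining conditions in \ref{S:e}--\ref{S:vanishing} hold over $\sbar$ and are open, by properness and \ref{F:cohomology}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, granting \ref{check:flat}--\ref{check:sing}]
The necessity of anchoring is Proposition \ref{prop:necessary}. Assume that $(C, \lb)$ is anchored.

Suppose first that $S$ is as in Lemma \ref{lem:reduction}, and let $\tau_i : U_i \to \ol{U}_i$ be the morphism built from $\lb_i$. On the open set $W_i = U_i - \bigcup_{j \neq i} E_j$ we have $\lb = \lb_i$. By \ref{check:quotient}, $W_i$ is the preimage of an open subscheme $X_i \subseteq \ol{U}_i$, and $W_i - E \to X_i$ is an open immersion. Glue each $X_i$ to $C - E$ along $W_i - E$. We obtain a scheme $\ol{C}$ and a proper $\lambda$-quotient $\tau : C \to \ol{C}$ that is an isomorphism away from $E$. By \ref{check:flat} and \ref{check:proper}, $\ol{C}$ is flat and locally of finite type over $S$. It is the target of a proper surjection from the proper $S$-scheme $C$, so it is separated, and then proper, over $S$ \cite[Tags 09MQ and 03GN]{stacks}.

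The standard situation and the ring $B$ are compatible with base change. Hence \emph{every base change of $\tau$ is a $\lambda$-quotient}. In particular $\ol{C}_{\sbar}$ is reduced, since its structure sheaf embeds in $\tau_*\OO_{C_{\sbar}}$. It is connected and one-dimensional, being the image of $C_{\sbar}$ and differing from $C_{\sbar} - E$ by finitely many points. By \ref{check:sing}, $\tau$ is a contraction satisfying part (i) of the theorem.

In general, cover $S$ by \'etale neighborhoods of this kind. On a double overlap we have two $\lambda$-quotients of the same curve, and hence a unique isomorphism between them. Uniqueness gives the cocycle condition. \'Etale descent for algebraic spaces of finite type \cite[Tag 0ADV]{stacks} now yields $\tau : C \to \ol{C}$ over $S$. It is a contraction satisfying (i), since these properties are \'etale local on $S$.

Finally, for $T \to S$, the mesa curve $C \times_S T$ is again anchored. \'Etale locally on $T$, both $\ol{C \times_S T}$ and $\ol{C} \times_S T$ are $\lambda$-quotients of it, and they remain so after further base change. They are therefore uniquely isomorphic, which is (ii). The same argument shows that $\ol{C}$ does not depend on any choices.
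\end{proof}

\subsection{Flatness and commutativity with base change}

In this subsection and the next we work in the standard situation. Let $N_n = H^0(C, L(n\Sigma))$, so that $N = \bigcup_{n \geq 1} N_n$. By \ref{S:vanishing}, $L(n\Sigma)$ has no $H^1$ on fibers for any $n \geq 1$. By \ref{F:cohomology}, these $N_n$ are finite projective and commute with base change. Thus $N$ is flat and commutes with base change. Let $N' \subseteq N$ consist of the sections vanishing along $\sigma$. By \ref{S:e},
\[
  N = Ae \oplus N',
\]
so $N'$ is also flat and commutes with base change.

\begin{proposition} \label{prop:flat}
The map
\[
  A \oplus N' \longrightarrow B, \qquad (a, f) \longmapsto a + \lambda(f)
\]
is bijective. Consequently $B$ is flat over $A$, its formation commutes with any base change $A \to A'$, and $B/J = A/tA$.
\end{proposition}

\begin{proof}
The map is surjective because $\lambda(e) \in A$. Suppose that $a + \lambda(f) = 0$. Restricting to $\sigma$ gives $a = 0$. Then $f$ vanishes on $U - E$, where $\lambda$ is invertible. Since $U$ and $C - E$ cover $C$, we may extend $f$ by zero to a global section of $L(-\sigma)$. But $H^0(C, L(-\sigma)) = 0$ by \ref{S:vanishing} and \ref{F:cohomology}. So $f = 0$.

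The same bijection holds over $A'$, which gives the statement about base change. It carries $tA \oplus N'$ onto $J$.
\end{proof}

\subsection{Properness and the quotient map}

\begin{proposition} \label{prop:proper}
The $A$-algebra $B$ is finitely generated, and $\tau : U \to \ol{U}$ is proper.
\end{proposition}

\begin{proof}
For $n \geq 1$ we have $H^1(C, L(n\Sigma)) = 0$, and therefore
\[
  N_{n+1}/N_n = H^0\big(\Sigma, L((n+1)\Sigma)|_\Sigma\big).
\]
The line bundle on the right is trivial, since $\lambda$ is invertible along $\Sigma$. So there is $f \in N_2$ generating $L(2\Sigma)$ along $\Sigma$. Put $x = \lambda(f) \in J$; it generates $\OO_C(2\Sigma)$ along $\Sigma$.

Multiplication by $x$ is then an isomorphism $N_{n+1}/N_n \to N_{n+3}/N_{n+2}$ for all $n \geq 1$. Hence the finite $A$-module $N_3$ generates $N$ over $A[x]$, and $B = A + \lambda(N)$ is finitely generated.

The sections $1$ and $x$ of $\OO_C(2\Sigma)$ have no common zero. They define a morphism $C \to \PP^1_A$ under which the preimage of $\A^1_A$ is $U$. Thus $x : U \to \A^1_A$ is proper. It factors through $\tau$, and $\ol{U} \to \A^1_A$ is separated, so $\tau$ is proper.
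\end{proof}

\begin{proposition} \label{prop:quotient}
The morphism $\tau : U \to \ol{U}$ is a $\lambda$-quotient, and it maps $U - E$ isomorphically onto $\ol{U} - \tau(E)$.
\end{proposition}

\begin{proof}
Over a geometric point $\sbar$, let $Z$ be the closure of $U_{\sbar} - E$ in $U_{\sbar}$. It is affine by \ref{S:Sigma}. So for any closed point $p \in Z - E$ there is a section of $L|_Z$ that vanishes on $Z \cap E$ but not at $p$. This section extends by zero to $U_{\sbar}$. Since $N$ commutes with base change, we conclude that $N$ generates $L$ on $U - E$. Therefore $\tau^{-1}(V(J)) = E$ as sets.

Over $\ol{U} - V(J)$, the geometric fibers of $\tau$ are proper and lie in the affine curves $Z$. Thus $\tau$ is proper and quasi-finite there, hence finite. For $h \in J$ we have $h\,\Gamma(U, \OO_C) \subseteq J \subseteq B$, so $B[h^{-1}] = \Gamma(U, \OO_C)[h^{-1}]$. It follows that $U - E \to \ol{U} - V(J)$ is an isomorphism.

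By Proposition \ref{prop:flat}, $V(J)$ is identified with the closed subscheme $V(t)$ of $S$. The fiber of $\tau$ over $s \in V(t)$ is therefore $E_s$. It contains $\sigma(s)$, since $e$ generates $L$ there and $\lambda(e) = t$. It is connected by Lemma \ref{lem:minimum}(ii), since $h^0(C_{\sbar}, L) \leq 1$ by \ref{S:vanishing}. This proves that $\tau(E) = V(J)$ and verifies Definition \ref{def:quotient}(i).

The sheaves $\tau_*\OO_U$ and $\tau_*L$ are quasicoherent. So $\OO_{\ol{U}} \to \tau_*\OO_U$ is injective, and $\lambda(\tau_*L)$ is the ideal sheaf of $V(J)$. As $V(J) \to S$ is a closed immersion, every function on $V(J)$ comes locally from $S$. This verifies Definition \ref{def:quotient}(ii).
\end{proof}

\subsection{Regular functions near the singular point}

\begin{proposition} \label{prop:singularity}
Let $\tau : C \to \ol{C}$ be a $\lambda$-quotient of a mesa curve over an algebraically closed field $k$. Let $E_1$ be the support of a nonzero simple summand $\lb_1$. Suppose that $E_1$ has genus $g$ and meets the rest of $C$ in $m$ points. Then $z = \tau(E_1)$ has $m$ branches and genus $g$. If $g = 1$ and $\lb_1$ is steep, then $z$ is Gorenstein.
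\end{proposition}

\begin{proof}
By Definition \ref{def:quotient}, $\OO_{\ol{C},z}$ consists of the germs along $E_1$ of the form $c + \lambda(f)$ with $c \in k$. This depends only on $\lb_1$, so in computing it we may write $\lb = \lb_1$ and $E = E_1$.

Let $Z$ be the closure of $C - E$, let $Z \cap E = \{p_1, \ldots, p_m\}$, and let $R$ be the semilocal ring of $Z$ at these points, with maximal ideals $\mm_j$. It is regular. The cosection identifies $L|_Z$ with $\OO_Z(-\sum p_j)$, and so identifies $L|_{p_j}$ with $\mm_j/\mm_j^2$. Let $V$ be the image of the evaluation map
\[
  H^0(E, L|_E) \longrightarrow \bigoplus\nolimits_j L|_{p_j} = \bigoplus\nolimits_j \mm_j/\mm_j^2 .
\]
A germ of a section of $L$ along $E$ consists of a section on $E$ and a germ on $Z$ agreeing at the $p_j$. Restriction to $Z$ therefore gives
\begin{equation} \label{eq:local_ring}
  \OO_{\ol{C},z} = \big\{ h \in R \;\big|\; h(p_1) = \cdots = h(p_m) \text{ and } (dh(p_j))_{j} \in V \big\}.
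\end{equation}

By \eqref{eq:slopes}, $L|_E$ has degree $m$, because the contributions of the nodes of $E$ cancel. Acyclicity and Riemann--Roch give $h^0(E, L|_E) = m + 1 - g$. The kernel of the evaluation map consists of the sections that extend by zero to $C$, so it is $ke$ by Lemma \ref{lem:minimum}(i). Hence $V$ has codimension $g$, and $\OO_{\ol{C},z}$ has codimension $m - 1 + g$ in $R$. Thus $R$ is its normalization, and $z$ has $m$ branches and genus $g$.

Now let $g = 1$ and let $\lb$ be steep. We claim that $L|_E \cong \omega_C|_E$, where $\omega_C$ is the dualizing sheaf of the underlying unpointed curve. The core $F$ is smooth of genus one or a cycle of rational curves, so $\omega_F$ is trivial. By steepness, the divisor of $e|_F$ is the sum of all the points where $F$ meets other components. This proves the claim on $F$. Any other component of $E$ is a $\PP^1$ with one ascending node, some number $d$ of descending nodes, and no level nodes. Both bundles have degree $d - 1$ on it. Since these components form trees attached to $F$, the claim follows.

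So $L|_E \cong \omega_E(\sum p_j)$. By the residue theorem, $V$ lies in the hyperplane on which the residues at the $p_j$ sum to zero, and by dimension it equals this hyperplane. For suitable local parameters $x_j$, the last condition in \eqref{eq:local_ring} thus reads
\[
  \sum_{j=1}^m \frac{dh}{dx_j}(p_j) = 0 .
\]
The conductor of this ring contains $\prod \mm_j^2$. It is no larger, because the ring contains no function with a simple zero at one $p_j$ and double zeros at the others. The conductor therefore has colength $2m$ in $R$, which is twice the $\delta$-invariant. This is the numerical criterion for a curve singularity to be Gorenstein \cite[Chapter IV, no.~11]{serre}. The singularity is the elliptic $m$-fold point of \cite{smyth}.
\end{proof}

This completes the construction.

\section{Appendix: The anchoring condition}

Here we show that anchoring is necessary, that it can fail, and that it is automatic for steep mesas. None of this enters the construction above.

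\begin{proposition} \label{prop:necessary}
If the support of a mesa curve admits a contraction, then the mesa curve is anchored.
\end{proposition}

\begin{proof}
Let $\tau : C \to \ol{C}$ be any contraction of $E$. After shrinking around $\sbar$, choose a section of the smooth locus of $C - E$ through each component of $C_{\sbar} - E$. Their images are sections of the smooth locus of $\ol{C}$ meeting every component of $\ol{C}_{\sbar}$. By \ref{F:sections}, after shrinking they meet every component of every geometric fiber of $\ol{C}$. These components correspond under $\tau$ to the components of the fibers of $C - E$.
\end{proof}

\begin{example} \label{ex:counterexample}
Over an algebraically closed field $k$, let $D = F \cup P \cup P'$ be a chain consisting of an elliptic curve $F$ followed by two copies of $\PP^1$. Choose smooth points $p \in F$ and $p' \in P'$ of $D$. Let $S = \Spec k[t]$, and let $C$ be the blowup of $D \times S$ at $(p, 0)$ and $(p', 0)$, with exceptional curves $Z$ and $Z'$.

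Give $S$ the log structure with chart $\N\rho \oplus \N\delta \to k[t]$, where $\rho \mapsto t$ and $\delta \mapsto 0$. Make $C$ a log curve in which the two nodes of $D$ have length $\delta$ and the two new nodes have length $\rho$. The fiber over $0$ is the chain
\[
  Z \overset{\rho}{\text{ ------ }} F \overset{\delta}{\text{ ------ }} P \overset{\delta}{\text{ ------ }} P' \overset{\rho}{\text{ ------ }} Z'.
\]
Let $\lb$ take the values $0, \rho, \rho, \rho, 0$ on these components, and let it be zero on the other fibers. This is a section of $\ol{M}_C$: it equals $\pi^*\rho$ away from $Z \cup Z'$, and near $Z \cup Z'$ it is the class of a local equation for the strict transform of $D \times 0$. Its support $E$ is that strict transform.

The exit paths are $F, Z$ and $F, P, P', Z'$, with slopes $-1$ and $0, 0, -1$. The bundle $L|_E = \OO_D(p + p')$ has degrees $1, 0, 1$ and no $H^1$. So $(C, \lb)$ is a mesa curve.

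Now $P \times S$ is closed in $C$, and its fiber over $0$ lies in $E$. A section of $C - E$ defined near $0$ therefore misses $P \times S$ near $0$. But $P \times \{t\}$ is a component outside $E$ for every $t \neq 0$. Hence $(C, \lb)$ is not anchored, and $E$ has no contraction. This is also visible from the rigidity lemma, by which a morphism that collapses $P \times \{0\}$ must collapse the nearby curves $P \times \{t\}$.
\end{example}

The proof of \cite[Lemma 4.4(iv)]{bozlee} argues that when $\lb(v)$ generizes to zero, all nodes on a path from $v$ out of $E$ are smoothed. This overlooks level nodes, whose lengths do not contribute to $\lb(v)$. The argument is correct when level nodes can be avoided, as we now check.

\begin{proposition} \label{prop:criterion}
A mesa curve is anchored in each of the following cases:
\begin{enumerate}
  \item $S$ has a single point;
  \item every component of every geometric fiber of $E$ has a descending node.
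\end{enumerate}
Case \textup{(ii)} includes all mesa curves whose simple summands are steep.
\end{proposition}

\begin{proof}
Case (i) follows from \ref{F:sections}. The last sentence holds because each component of $E$ lies on an exit path.

For (ii), shrink around $\sbar$ and choose a section $\sigma_v$ through the smooth unmarked locus of each component $v$ of $C_{\sbar}$. Extend the values $\lb(v)$ and the lengths $\delta_q$ to sections of $\ol{M}_S$. We may assume that $\sigma_v^*\lb = \lb(v)$, and that $\lb(v) = \lb(w) + \delta_q$ whenever $q$ descends from $v$ to $w$. The singular locus of $\pi$ is finite and unramified over $S$. We may therefore also assume that it is the disjoint union of the closed subschemes $|\delta_q| \subseteq S$.

We recall how the components of nearby fibers arise. For each set $Q$ of nodes of $C_{\sbar}$, separate the branches of these nodes over $\bigcap_{q \in Q} |\delta_q|$. By \ref{F:pbc} for a constant sheaf, after shrinking the resulting family splits into open and closed pieces indexed by its connected components over $\sbar$. By \ref{F:cohomology} for the bundles $\OO(-\sigma_v)$, after shrinking again each piece has connected geometric fibers. At a geometric point $\sbar'$ where exactly the nodes in $Q$ persist, these fibers are the normalized components of $C_{\sbar'}$. Hence each component of $C_{\sbar'}$ is met by some $\sigma_v$. Moreover, $\sigma_v$ and $\sigma_w$ meet the same component if $v$ and $w$ are joined by a path whose edge lengths all vanish at $\sbar'$.

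Let $Y$ be a component of $C_{\sbar'}$ not contained in $E$, and let $\sigma_v$ meet it. Then $\lb(v)$ vanishes at $\sbar'$. By hypothesis we can follow descending nodes from $v$ to a component $w$ of $C_{\sbar}$ outside $E$. Their lengths add up to $\lb(v)$, so each vanishes at $\sbar'$, and $\sigma_w$ meets $Y$. Thus the sections $\sigma_w$ with $w \not\subseteq E$, which miss $E$ since $\lb(w) = 0$, anchor the mesa curve.
\end{proof}

\end{document}
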